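\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\curvearrowright}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Bernoulli superrigidity and couplings]{Bernoulli superrigidity, couplings, and a permutation of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A20}

\begin{abstract}
Bowen and Tucker-Drob proved that Bernoulli cocycle superrigidity, for any class of Polish target groups with bi-invariant metrics, is a measure equivalence invariant of countable groups. We give a short, self-contained proof which takes place on the coupling itself. Its main point is an explicit permutation of coordinates identifying the Bernoulli shifts of the two groups. It needs no groupoids, stable orbit equivalence, ergodic decomposition, or measurable selection.

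We then show that the same argument, read fiberwise, proves their more general theorem on discrete p.m.p.\ groupoids.
\end{abstract}

\maketitle

\section*{Introduction}

Measure spaces in this note are standard and $\sigma$-finite, maps are Borel, and products carry the product measure. We abbreviate ``probability measure preserving'' to ``p.m.p.'', and we rescale finite nonzero measures to have mass one without comment.

\subsection{The theorem of Bowen and Tucker-Drob}
A {\bf coupling} of countable groups $G$ and $H$ is a nonzero measure space $\Omega$ with a measure preserving action of $G\times H$ such that
\[
\Omega=\bigsqcup_{g\in G}gX=\bigsqcup_{h\in H}hZ
\]
for some sets $X$ and $Z$ of finite measure. Following Gromov \cite{Gr93}, groups which have a coupling are called {\bf measure equivalent}.

Given a probability space $K$, the group $G$ acts on $K^G$ by the Bernoulli shift $(gb)(k)=b(g^{-1}k)$. A cocycle of an action $G\cc W$ with values in a Polish group $L$ is a map $w:G\times W\to L$ with $w(g'g,\xi)=w(g',g\xi)w(g,\xi)$. The cocycles cohomologous to $w$ are those of the form $\varphi(g\xi)^{-1}w(g,\xi)\varphi(\xi)$, where $\varphi:W\to L$.

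\begin{definition}[\cite{BTD}]\label{def:BCS}
Fix a class $\mathscr C$ of Polish groups. Call $G$ {\bf Bernoulli $\mathscr C$-superrigid} when, for all p.m.p.\ actions $G\cc Y$ and all $L\in\mathscr C$, each $L$-valued cocycle $w(g,y,b)$ of the diagonal action $G\cc Y\times[0,1]^G$ is cohomologous to one which does not depend on $b$. Here $[0,1]$ has Lebesgue measure.
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{BTD}.

\begin{theorem}[Bowen and Tucker-Drob]\label{thm:main}
Suppose that every member of $\mathscr C$ is a Polish group with a compatible bi-invariant metric. If one of two measure equivalent countable groups is Bernoulli $\mathscr C$-superrigid, then so is the other.
\end{theorem}

The basic examples come from Popa's cocycle superrigidity theorems \cite{Pop07,Pop08}. For countable or compact metrizable targets, they include groups with property (T) and products of a nonamenable group with an infinite group. An earlier invariance result is due to Peterson and Sinclair \cite{PS12}, who showed that $L^2$-rigidity of the group von Neumann algebra, a sufficient condition for such superrigidity, is preserved by orbit equivalence.

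The only previous proof of Theorem \ref{thm:main} that we know is the original one, which we cite with the numbering of its arXiv version. It treats orbit equivalent groups directly \cite[\S1]{BTD}. For the general case it converts measure equivalence into stable orbit equivalence, passes to groupoids, and proves invariance separately under extensions and under restriction to complete sections. The second of these requires extending cocycles and actions from a complete section \cite[Propositions 2.14 and 2.15]{BTD}, and comparing a Bernoulli extension with its restriction \cite[Lemmas 2.3 and 2.26]{BTD}. That comparison is made first for ergodic groupoids and sections of measure $1/n$, then for other sections by a countable partition, and finally in general by ergodic decomposition and measurable selection. Earlier results on restricting Bernoulli extensions appear in \cite{MRV} and \cite[\S3]{BHI}.

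\subsection{The proof given here}
We never leave the coupling, so nothing has to be restricted or extended. The argument has three parts.
\begin{enumerate}
\item An independent array indexed by $G\times H$ is a Bernoulli shift of $G$ when read by rows, and of $H$ when read by columns. The two fundamental domains turn this observation into a single formula, \eqref{eqn:theta}, which identifies the two shifts over any coupling. Neither ergodicity nor the index of the coupling plays a role.
\item We induce the cocycle from $G$ to $H$ and untwist it there. This gives a function $f(\omega,y,b)$ on $\Omega\times Y\times[0,1]^G$.
\item For almost every $\omega_0$, the slice $f(\omega_0,\cdot,\cdot)$ untwists the original cocycle.
\end{enumerate}

The simplification comes from the formula in (1), which we have not seen elsewhere. It consists of two changes of variable of the kind used in Fell's absorption principle, and it takes the place of the relabeling of coordinates by an orbit equivalence in \cite[Proposition 3.2]{BHI} and \cite[Claim 1.2]{BTD}. Induction through a coupling, as in (2), is a standard device; see \cite[\S4]{MS06}. The idea of (3) is also not new. It is the untwisting argument of Popa \cite[Theorem 3.1]{Pop07} and Furman \cite[Lemma 3.2 and Theorem 3.4]{Fu07}, in the asymmetric form of \cite[Lemma 2.20]{BTD}. On the coupling it involves only ordinary products and takes two paragraphs, which we include. None of the results just cited is assumed.

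The whole proof of Theorem \ref{thm:main} is in \S\ref{sec:groups}. The remaining sections serve only to recover the groupoid generalization \cite[Theorem 3.5]{BTD}: we set up the language in \S\ref{sec:prelim} and prove it in \S\ref{sec:ME}. We do not revisit the applications to lattices and entropy given in \cite{BTD}.

\begin{remark}
Identities between maps on measure spaces are meant almost everywhere, and invariant null sets are discarded freely. In particular, a map $E(t,b)$ \emph{does not depend on $b$} if $E(t,b)=E(t,b')$ for a.e.\ $(t,b,b')$, or equivalently if it agrees a.e.\ with a function of $t$.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{The case of groups}\label{sec:groups}

We use two elementary properties of a measure preserving action $G\cc W$ with a fundamental domain $D$, meaning that $W=\bigsqcup_g gD$. First, $W/G$ inherits a measure from $D$. This measure does not depend on the choice of $D$, so a measure preserving action commuting with $G$ descends to a measure preserving action on $W/G$. Second, every cocycle $w$ of $G\cc W$ is a coboundary: the map defined by $f_0(g\xi):=w(g,\xi)$ for $\xi\in D$ satisfies
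\begin{equation}\label{eqn:cob}
f_0(g\xi)=w(g,\xi)f_0(\xi)\qquad(g\in G,\ \xi\in W).
\end{equation}

Fix a coupling $\Omega$ of $G$ and $H$, and write $B:=[0,1]^G$ and $C:=[0,1]^H$.

\begin{lemma}\label{lem:theta}
There is a Borel family of measure space isomorphisms $\theta_\omega:B\to C$, $\omega\in\Omega$, such that
\begin{equation}\label{eqn:equiv}
\theta_{gh\omega}(gb)=h\,\theta_\omega(b)\qquad(g\in G,\ h\in H).
\end{equation}
\end{lemma}

\begin{proof}
The probability spaces $[0,1]$, $[0,1]^H$, and $[0,1]^G$ are isomorphic. We may therefore take both $B$ and $C$ to be $[0,1]^{G\times H}$, with $G$ shifting the first index in $B$, and $H$ shifting the second index in $C$. Define $\gamma:\Omega\to G$ and $\eta:\Omega\to H$ by $\omega\in\gamma(\omega)X$ and $\omega\in\eta(\omega)Z$, and set
\begin{equation}\label{eqn:theta}
(\theta_\omega b)\bigl(\gamma(k^{-1}l^{-1}\omega),\,l\bigr):=b\bigl(k,\,\eta(k^{-1}l^{-1}\omega)\bigr),\qquad(k,l)\in G\times H.
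\end{equation}
The index on the left is $(k^{-1}\gamma(l^{-1}\omega),l)$ and the index on the right is $(k,l^{-1}\eta(k^{-1}\omega))$. Each runs exactly once through $G\times H$, so $\theta_\omega$ is a permutation of coordinates, and it is Borel in $\omega$. Replacing $(\omega,b,k,l)$ by $(gh\omega,gb,gk,hl)$ changes neither $k^{-1}l^{-1}\omega$ nor the right side of \eqref{eqn:theta}. Hence $(\theta_{gh\omega}(gb))(j,hl)=(\theta_\omega b)(j,l)$ for all $(j,l)\in G\times H$, which is \eqref{eqn:equiv}.
\end{proof}

The only other input is a familiar form of the mixing of Bernoulli shifts.

\begin{lemma}\label{lem:mix}
Let $G$ be infinite, let $G\cc W$ be p.m.p., and let $K$ be a probability space. Then a bounded $G$-invariant function $\delta(t,b)$ on $W\times K^G$ does not depend on $b$.
\end{lemma}

\begin{proof}
After subtracting the invariant function $\int\delta(t,b)\,db$, we may assume that this integral vanishes. For finite $S\subseteq G$, let $\delta_S$ be the conditional expectation of $\delta$ onto $W\times K^S$, and choose $g$ with $gS\cap S=\varnothing$. For fixed $t$, the functions $\delta_S$ and $\delta_S\circ g^{-1}$ are independent with mean zero, so they are orthogonal. Since $\delta$ is invariant,
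\[
\sqrt2\,\|\delta_S\|_2=\|\delta_S-\delta_S\circ g^{-1}\|_2\le2\|\delta_S-\delta\|_2 .
\]
Letting $S$ increase to $G$ gives $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, assume that $H$ is Bernoulli $\mathscr C$-superrigid. Let $G\cc Y$ be p.m.p.\ and let $w$ be a cocycle of $G\cc Y\times B$ with values in $L\in\mathscr C$. If $G$ is finite, then the points $(y,b)$ for which $b$ is largest at the identity form a fundamental domain, and $w$ is a coboundary. So let $G$ be infinite.

\medskip
\noindent{\bf Step 1: untwisting over $H$.} Let $G\times H$ act on $\Sigma:=\Omega\times Y\times B$ by $(g,h)(\omega,y,b)=(gh\omega,gy,gb)$. We construct maps $f:\Sigma\to L$ and $u:H\times\Omega\times Y\to L$ with
\begin{align}
f(g\omega,gy,gb)&=w(g,y,b)\,f(\omega,y,b),\label{eqn:fG}\\
f(h\omega,y,b)&=f(\omega,y,b)\,u(h,\omega,y)^{-1}.\label{eqn:fH}
\end{align}
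By Lemma \ref{lem:theta}, the change of variable $c=\theta_\omega b$ turns $\Sigma$ into $\Omega\times Y\times C$ with the action $(g,h)(\omega,y,c)=(gh\omega,gy,hc)$. Thus, as actions of $H$,
\begin{equation}\label{eqn:quot}
\Sigma/G\cong\overline Y\times C,\qquad\text{where }\overline Y:=(\Omega\times Y)/G .
\end{equation}
The action $H\cc\overline Y$ is p.m.p., because $X\times Y$ has finite measure.

The action $G\cc\Sigma$ has the fundamental domain $X\times Y\times B$, so \eqref{eqn:cob} gives a solution $f_0$ of \eqref{eqn:fG}. Since $H$ does not move $y$ or $b$, the $H$-cocycle $v(h,\xi):=f_0(h\xi)^{-1}f_0(\xi)$ is $G$-invariant in $\xi\in\Sigma$. It is therefore a cocycle of the action \eqref{eqn:quot}. Superrigidity of $H$ provides a $G$-invariant map $F:\Sigma\to L$ for which $F(h\xi)^{-1}v(h,\xi)F(\xi)$ has the form $u(h,\omega,y)$. The pointwise product $f:=f_0F$ satisfies \eqref{eqn:fG} and \eqref{eqn:fH}.

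\medskip
\noindent{\bf Step 2: comparing two slices.} We claim that
\[
E(\omega,\omega',y,b):=f(\omega,y,b)^{-1}f(\omega',y,b)
\]
does not depend on $b$. Let $d\le1$ be a compatible bi-invariant metric on $L$, and put
\[
\delta(\omega,\omega',y,b,b'):=d\bigl(E(\omega,\omega',y,b),\,E(\omega,\omega',y,b')\bigr).
\]
By \eqref{eqn:fG}, both $E$ and $\delta$ are invariant under the diagonal action of $G$. By \eqref{eqn:fH}, moving $\omega$ or $\omega'$ by an element of $H$ multiplies $E$ on the left or right by a factor not involving $b$, and so leaves $\delta$ unchanged. Hence $\delta$ is a $G$-invariant function on the probability space
\[
(\Omega/H\times\Omega/H\times Y)\times(B\times B).
\]
By Lemma \ref{lem:mix} with $K=[0,1]^2$, for a.e.\ $(\omega,\omega',y)$ the function $\delta$ is essentially constant in $(b,b')$. This constant is zero. Indeed, given $\epsilon>0$, countably many $\epsilon$-balls cover $L$, so $E(\omega,\omega',y,\cdot)$ maps some set $U\subseteq B$ of positive measure into one of them, and $\delta\le2\epsilon$ on $U\times U$. This proves the claim.

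\medskip
\noindent{\bf Step 3: untwisting over $G$.} By Step 2 and Fubini's theorem, there is a point $\omega_0$ for which $E(\omega_0,\omega,y,b)$ agrees a.e.\ with a function $\psi(\omega,y)$. Put $\varphi(y,b):=f(\omega_0,y,b)$. Then $f(\omega,y,b)=\varphi(y,b)\psi(\omega,y)$, and \eqref{eqn:fG} becomes
\begin{equation}\label{eqn:end}
\varphi(gy,gb)^{-1}\,w(g,y,b)\,\varphi(y,b)=\psi(g\omega,gy)\,\psi(\omega,y)^{-1}.
\end{equation}
The left side is a cocycle cohomologous to $w$, and the right side does not depend on $b$.
\end{proof}

\section{Background on groupoids}\label{sec:prelim}

From here on we use two standard facts about a Borel map between standard Borel spaces. If it is countable-to-one, then its domain is a countable union of Borel sets on which it is injective (Lusin--Novikov, \cite[Theorem 18.10]{Ke95}). In any case, it has a universally measurable right inverse on its image (Jankov--von Neumann, \cite[Theorem 18.1]{Ke95}).

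\subsection{Groupoids and their actions}
Let $\mc G$ be a standard Borel groupoid whose source and range maps $s,r:\mc G\to\mc G^0$ are countable-to-one, and write $x\mc G:=r^{-1}(x)$. It is a {\bf discrete p.m.p.\ groupoid} when $\mc G^0$ carries a probability measure obeying the mass transport identity
\begin{equation}\label{eqn:mtp}
\int_{\mc G^0}\sum_{r(g)=x}m(g)\,dx=\int_{\mc G^0}\sum_{s(g)=x}m(g)\,dx\qquad(m:\mc G\to[0,\infty]).
\end{equation}
It is {\bf aperiodic} when almost all of the sets $x\mc G$ are infinite.

In an action $\mc G\cc W$, the space $W$ comes with a map $p:W\to\mc G^0$, and each $g$ carries the fiber over $s(g)$ to the fiber over $r(g)$. The action is {\bf measure preserving} if every Borel subset of $\mc G$ on which $s$ and $r$ are injective acts by a measure preserving partial bijection. It is {\bf p.m.p.} if $p$ is measure preserving as well. Its cocycles are the homomorphisms defined on the translation groupoid $\mc G\ltimes W=\{(g,\xi):s(g)=p(\xi)\}$. A fundamental domain is a set $D$ such that every point is uniquely of the form $g\xi$ with $\xi\in D$. The first paragraph of \S\ref{sec:groups} applies to such actions unchanged.

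\emph{Products of actions of $\mc G$ will always be fibered over $\mc G^0$}, with the product measure on each fiber. The Bernoulli action $K^{\mc G}$ has fiber $K^{x\mc G}$ over $x$, and $(gb)(k)=b(g^{-1}k)$. With these conventions Definition \ref{def:BCS} makes sense for $\mc G$, and it is \cite[Definition 3.1]{BTD} phrased in terms of actions. Indeed, an extension $\mc K\to\mc G$ in the sense of that paper is a translation groupoid $\mc G\ltimes Y$ with $Y=\mc K^0$, and the bijections $y\mc K\to p(y)\mc G$ identify $[0,1]^{\mc K}$ with $Y\times[0,1]^{\mc G}$.

\subsection{Couplings}
Following \cite[Definition 2.30]{BTD}, call $\mc G$ and $\mc H$ {\bf measure equivalent} if there are p.m.p.\ actions $\mc G\cc Z$ and $\mc H\cc X$, and sets $A\subseteq Z$ and $A'\subseteq X$ meeting every orbit, such that the restrictions $(\mc G\ltimes Z)|_A$ and $(\mc H\ltimes X)|_{A'}$, with normalized measures, are isomorphic. The usual passage from a stable orbit equivalence to a coupling (see \cite{Fu99} for groups) works in this setting.

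\begin{lemma}\label{lem:coupling}
If $\mc G$ and $\mc H$ are measure equivalent, then they have commuting measure preserving actions on a measure space $\Omega$, each with a fundamental domain, such that $\mc G\cc\Omega/\mc H$ and $\mc H\cc\Omega/\mc G$ are p.m.p.\ after rescaling.
\end{lemma}

Here commuting includes that $p:\Omega\to\mc G^0$ is $\mc H$-invariant and that the corresponding map $q:\Omega\to\mc H^0$ is $\mc G$-invariant.

\begin{proof}
Identify $A$ with $A'$, and let $\mc R$ be the common restriction. Let
\[
P:=\{(a,a')\in(\mc G\ltimes Z)\times(\mc H\ltimes X):s(a)=s(a')\in A\},
\]
with the measure obtained by integrating counting measure over $A$. Let $\mc G$ act on $a$ and $\mc H$ act on $a'$ by left multiplication, and let $\mc R$ act on both by right multiplication. These three actions commute. The first two preserve measure because they preserve the fibers over $A$, and the third does because $\mc R$ is p.m.p.

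By Lusin--Novikov, choose in a Borel way, for each $z\in Z$, an arrow $a_z$ from a point of $A$ to $z$. Each $(a,a')\in P$ is uniquely of the form $(a_z\rho,h\rho)$ with $z\in Z$, $\rho\in\mc R$, and $h\in\mc H$; necessarily $z=r(a)$ and $\rho=a_z^{-1}a$. So $\mc R$ has a fundamental domain in $P$, and in $\Omega:=P/\mc R$ the classes of the pairs $(a_z,s(a_z))$ form a fundamental domain for $\mc H$. The map $(a,a')\mapsto r(a)$ therefore identifies $\Omega/\mc H$ with $Z$, equivariantly for $\mc G$. The measure which this gives to $D\subseteq Z$ is $\int_A|\{z\in D:s(a_z)=x\}|\,dx$. By \eqref{eqn:mtp} for $\mc G\ltimes Z$, this is a fixed multiple of the original measure of $D$. Symmetrically, $\Omega/\mc G\cong X$.
\end{proof}

When forming products, we give the fiber of $\Omega$ over $x\in\mc G^0$ the measure obtained by integrating counting measure on $\mc H$-orbits over the corresponding fiber of $\Omega/\mc H$.

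\subsection{Bernoulli actions}
Both lemmas of \S\ref{sec:groups} extend to groupoids.

\begin{lemma}\label{lem:Gtheta}
For $\Omega$ as in Lemma \ref{lem:coupling}, there is a Borel family of measure space isomorphisms $\theta_\omega:[0,1]^{p(\omega)\mc G}\to[0,1]^{q(\omega)\mc H}$ satisfying \eqref{eqn:equiv} whenever $gh\omega$ is defined.
\end{lemma}

\begin{proof}
Apply Lusin--Novikov to the projection $\Omega\times\N\to\Omega/\mc G$, whose fibers are countably infinite. This gives a map $\gamma:\Omega\times\N\to\N$ which is bijective on $O\times\N$ for every $\mc G$-orbit $O$. Choose $\eta$ in the same way for $\mc H$. Replace both base spaces by $[0,1]^\N$, and set
\[
(\theta_\omega b)\bigl(\gamma(k^{-1}l^{-1}\omega,n),\,l\bigr):=b\bigl(k,\,\eta(k^{-1}l^{-1}\omega,n)\bigr),\qquad(k,l,n)\in p(\omega)\mc G\times q(\omega)\mc H\times\N .
\]
For fixed $l$, the point $k^{-1}l^{-1}\omega$ runs once through a $\mc G$-orbit, so the index on the left runs once through $\N\times q(\omega)\mc H$. Likewise the index on the right runs once through $p(\omega)\mc G\times\N$. Thus $\theta_\omega$ is a relabeling of coordinates. Replacing $(\omega,b,k,l)$ by $(gh\omega,gb,gk,hl)$ gives \eqref{eqn:equiv} as before.
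\end{proof}

The next fact is well known; compare \cite[Lemma 2.27]{BTD}.

\begin{lemma}\label{lem:Gmix}
Let $\mc G$ be aperiodic, let $\mc G\cc W$ be p.m.p., and let $K$ be a probability space. Then a bounded invariant function $\delta(t,b)$ on $W\times K^{\mc G}$ does not depend on $b$.
\end{lemma}

\begin{proof}
Replacing $\mc G$ by $\mc G\ltimes W$, we may assume that $W=\mc G^0$. Let $\delta_x$ be the restriction of $\delta$ to $K^{x\mc G}$. Split each tensor factor $L^2(K)$ of $L^2(K^{x\mc G})$ into constants and functions of mean zero. This gives the orthogonal (Hoeffding) decomposition $\delta_x=\sum_S\delta_{x,S}$, where $S\subseteq x\mc G$ is the finite set of factors of mean zero. Put
\[
m(g):=\sum_{S\ni g}\frac{\|\delta_{r(g),S}\|_2^2}{|S|},\qquad\text{so that}\qquad\sum_{r(g)=x}m(g)=\operatorname{Var}(\delta_x).
\]
Invariance gives $\|\delta_{r(g),gS}\|_2=\|\delta_{s(g),S}\|_2$, and hence $m(g)=m(s(g))$. The right side of \eqref{eqn:mtp} is therefore $0$ or $\infty$, by aperiodicity. The left side is $\int\operatorname{Var}(\delta_x)\,dx<\infty$, so it vanishes.
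\end{proof}

\section{Invariance for groupoids}\label{sec:ME}

\begin{theorem}[Bowen and Tucker-Drob]\label{thm:Gmain}
Let $\mathscr C$ be as in Theorem \ref{thm:main}. If one of two measure equivalent discrete p.m.p.\ groupoids is Bernoulli $\mathscr C$-superrigid, then so is the other.
\end{theorem}

\begin{proof}
Call the groupoids $\mc G$ and $\mc H$, with $\mc H$ superrigid, and take $\Omega$ from Lemma \ref{lem:coupling}. Put $B:=[0,1]^{\mc G}$ and $C:=[0,1]^{\mc H}$. Let $\mc G\cc Y$ be p.m.p., and let $w$ be a cocycle of $\mc G\cc Y\times B$ with values in $L\in\mathscr C$. We follow the three steps of \S\ref{sec:groups}. All products are fibered over $\mc G^0$, except that products with $C$ are fibered over $\mc H^0$.

\emph{Step 1.} The action of $\mc H$ on $\overline Y=(\Omega\times Y)/\mc G$ is p.m.p., since the maps $\overline Y\to\Omega/\mc G\to\mc H^0$ preserve normalized measure. Lemma \ref{lem:Gtheta} gives the isomorphism \eqref{eqn:quot}. The same definitions of $f_0$, $v$, $F$, and $f$ then yield \eqref{eqn:fG} and \eqref{eqn:fH}, for $s(g)=p(\omega)$ and $s(h)=q(\omega)$.

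It suffices to untwist $w$ separately over the invariant set of $x\in\mc G^0$ with $x\mc G$ finite, and over its complement. Over the first set, the points $(y,b)$ for which $b$ is largest at the unit form a fundamental domain, so $w$ is a coboundary. We restrict $\mc G$, $\Omega$, $Y$, and $B$ to the second set, and so assume from now on that $\mc G$ is aperiodic.

\emph{Step 2.} Define $E$ and $\delta$ by the same formulas. Since $\mc H$ preserves $p$, it acts separately on each copy of $\Omega$ in $\Omega\times\Omega\times Y\times B\times B$. As before, \eqref{eqn:fG} and \eqref{eqn:fH} make $\delta$ a $\mc G$-invariant function on $(\Omega/\mc H\times\Omega/\mc H\times Y)\times(B\times B)$. By Lemma \ref{lem:Gmix} it does not depend on $(b,b')$, and covering $L$ by countably many $\epsilon$-balls shows that it is zero.

\emph{Step 3.} By Fubini's theorem there is a conull Borel set of $\omega_0\in\Omega$ for which $\delta(\omega_0,\cdot)$ vanishes a.e.\ on the fiber over $p(\omega_0)$. By Jankov--von Neumann, after discarding a null set we may choose one such point $\omega_0(x)$ over each $x\in\mc G^0$ in a Borel way. For $(y,b)$ over $x$, put $\varphi(y,b):=f(\omega_0(x),y,b)$. Then $\varphi(y,b)^{-1}f(\omega,y,b)$ agrees a.e.\ with a function $\psi(\omega,y)$, and \eqref{eqn:fG} again becomes \eqref{eqn:end}. Hence $w$ is cohomologous to a cocycle which does not depend on $b$.
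\end{proof}

\begin{thebibliography}{99}

\bibitem{BHI}
L.~Bowen, D.~Hoff, and A.~Ioana, \emph{von Neumann's problem and extensions of non-amenable equivalence relations}, Groups Geom. Dyn. \textbf{12} (2018), 399--448. arXiv:1509.01723.

\bibitem{BTD}
L.~Bowen and R.~D. Tucker-Drob, \emph{Superrigidity, measure equivalence, and weak Pinsker entropy}, Groups Geom. Dyn. \textbf{16} (2022), 247--286. arXiv:1805.03552.

\bibitem{Fu99}
A.~Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. (2) \textbf{150} (1999), 1083--1108.

\bibitem{Fu07}
A.~Furman, \emph{On Popa's cocycle superrigidity theorem}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm073. arXiv:math/0608364.

\bibitem{Gr93}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group Theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Ke95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

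\bibitem{MRV}
N.~Meesschaert, S.~Raum, and S.~Vaes, \emph{Stable orbit equivalence of Bernoulli actions of free groups and isomorphism of some of their factor actions}, Expo. Math. \textbf{31} (2013), 274--294. arXiv:1107.1357.

\bibitem{MS06}
N.~Monod and Y.~Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. (2) \textbf{164} (2006), 825--878.

\bibitem{PS12}
J.~Peterson and T.~Sinclair, \emph{On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 249--272.

\bibitem{Pop07}
S.~Popa, \emph{Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups}, Invent. Math. \textbf{170} (2007), 243--295.

\bibitem{Pop08}
S.~Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\end{thebibliography}

\end{document}
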